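# Exact lossless Faraday rotation induced by curvature in a gravitational pp-wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a two-parameter model of optical activity induced by curvature that is exactly integrable in every vacuum plane gravitational wave, for light incident from any direction. The wave acts on the polarization as a pure rotation, and the angle is given by a single integral. In geometric optics the model reproduces the most general passive law with linear spatial dispersion that is linear in the vacuum Riemann tensor. We also solve the earlier model of Balakin and Lemos for arbitrary incidence and arbitrary gyration parameters $a,b$. For $a=b$ the solution is exact and shows no net effect. For $a\neq b$ it comes with an explicit error bound and shows dichroism and gain.

## 1 Introduction

A lossless optically active medium turns the polarization ellipse of light rigidly, without changing its shape or the intensity. As in [1], we call this Faraday rotation. In crystal optics it comes from terms with one spatial derivative in the constitutive equations [2,3].

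Spacetime curvature can enter the constitutive equations much as crystal anisotropy does [4], and the resulting birefringence has been studied in plane gravitational waves [5]. Balakin and Lemos [1] extended this idea to optical activity, with a law containing two gyration parameters $a$ and $b$. They treated a linearly polarized pp-wave and light moving along its axis. For $a=b$ they found an exact solution with a time-dependent polarization. For $b=0$ and $a=-b$ they found a hyperbolic rotation in the short wavelength approximation.

Later exact pp-wave solutions describe rotation caused by an axion field [6] and birefringence caused by the gradient of a unit vector field [7]. In flat spacetime, one-derivative laws with constant coefficients arise from the dimension-five operators of [8,9], whose rotation grows as the frequency squared. Minimally coupled light shows only frequency-independent polarization effects in geometric optics [10], and all our angles are measured relative to such light. We know of no earlier exact solution in which spatial dispersion induced by curvature leaves a net lossless rotation.

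This paper obtains three results. First, we determine all passive laws of this type at the level of geometric optics, equation (6). Second, and this is the main result, we realize them by a model that is exactly integrable for any profile, polarization and amplitude of the plane wave and any angle of incidence, equations (27)–(29). Third, we solve the model of [1] on the same backgrounds, equations (30) and (35). This shows why a different law is needed.

We set $c=1$ and use the signature $(+,-,-,-)$ and the curvature conventions of [1]. The electromagnetic field is a test field.

## 2 Lossless two-parameter model of optical activity

### 2.1 A three-dimensional prototype

In flat space, with $\vec Z=\vec D+i\vec B$, the Maxwell equations are

$$\partial_t\vec Z=-i\,\nabla\times(\vec E+i\vec H),\qquad \nabla\cdot\vec Z=0 .$$

Let $\alpha$ be a constant real symmetric tensor, and take

$$\vec E=\vec D+(\alpha\nabla)\times\vec D,\qquad \vec H=\vec B+(\alpha\nabla)\times\vec B. \tag{1}$$

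For isotropic $\alpha$ this is Fedorov's law [3], inverted to first order. The same operator acts on $\vec D$ and $\vec B$, so the law is duality invariant. Such laws are known not to mix the two helicities [11]. Since $\nabla\cdot\vec Z=0$, we get

$$\partial_t\vec Z=-i\,\nabla\times\vec Z+i\,\alpha_{ab}\partial_a\partial_b\vec Z. \tag{2}$$

A vacuum wave of frequency $\omega$ and direction $n$ is therefore multiplied by $e^{-i\Delta}$, with $\Delta=\omega^2\alpha_{nn}t$ and $\alpha_{nn}=\alpha_{ab}n_an_b$. Because $\vec B=n\times\vec D$, this rotates the field about $n$ by the angle $\Delta$.

### 2.2 Covariant laws linear in the curvature

Let $U^i$ be the unit velocity of the medium in a vacuum spacetime. In an orthonormal triad orthogonal to $U$, the curvature is described by two symmetric traceless tensors,

$$\mathcal E_{ab}=-R_{ajbk}U^jU^k,\qquad \mathcal B_{ab}=R^*_{ajbk}U^jU^k .$$

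Consider the equations $\nabla_kH^{ik}=0$ and $F=dA$, with

$$H^{ik}=F^{ik}+D^{iksmn}\nabla_sF_{mn}+\dots \tag{3}$$

Here $D$ is any real tensor, skew in $ik$ and in $mn$, that is linear in the Riemann tensor and is built with constant coefficients from $U$, the metric and the Levi-Civita tensor. The dots denote curvature terms with no derivative of $F$, which carry one power of $\omega$ less.

In this subsection only, we work to leading order in $D$ and in the wavelength. Take a wave with wave vector $\omega\ell^i$, where $\ell=U+n$. Expand its potential in an orthonormal basis $e_A$ transverse to $n$ and parallel along the ray up to multiples of $\ell$. After the usual focusing factor is removed, the components form the Jones vector $M_A$.

Contract the field equation with $e_{Bi}$. The Maxwell term gives $2i\omega\,dM_B/dt$, where $dt=U_idx^i$ along the ray. The term with $D$ gives $-2i\omega^3\Gamma_{BA}M_A$. Thus

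$$\frac{dM}{dt}=\omega^2\,\Gamma M,\qquad \Gamma_{BA}=D^{iksmn}e_{Bi}\ell_k\ell_s\ell_m e_{An}. \tag{4}$$

The matrix $\Gamma$ is real, linear in $(\mathcal E,\mathcal B)$, and covariant under spatial rotations. We decompose it by helicity about $n$, as is done in flat spacetime in [9].

Each of $\mathcal E$ and $\mathcal B$ has one part of helicity $0$ (the $nn$ component), one of helicity $\pm1$, and one of helicity $\pm2$ (the transverse traceless part, TT). The matrix $\Gamma$ has two parts of helicity $0$, proportional to $1$ and to $n\times$, and one of helicity $\pm2$. Schur's lemma leaves eight real constants:

$$\begin{aligned}\Gamma={}&(g_1\mathcal E_{nn}+g_2\mathcal B_{nn})\,n\!\times{}+c_1\mathcal E_{nn}+c_2\mathcal B_{nn}\\&+(c_3+c_4\,n\times)\,\mathcal E^{TT}+(c_5+c_6\,n\times)\,\mathcal B^{TT}.\end{aligned} \tag{5}$$

The terms with $c_1,\dots,c_6$ form the symmetric part $\Gamma_s$, and $d|M|^2/dt=2\omega^2M^\dagger\Gamma_sM$. We call the law *passive* if it amplifies no wave, that is, if $\Gamma_s$ has no positive eigenvalue.

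Suppose the law is passive for all $n$ at just one point of one plane gravitational wave, where the curvature is nonzero. In suitable axes $\mathcal E\propto\mathrm{diag}(0,-1,1)$ there, and the only components of $\mathcal B$ are $\mathcal B_{23}=\mathcal B_{32}\ne0$. A rotation by $\pi/2$ about the first axis reverses both tensors. Hence $\Gamma_s$ has no negative eigenvalue either, and it vanishes for all $n$.

The pairs $(\mathcal E,\mathcal B)$ for which $\Gamma_s$ vanishes for all $n$ form a rotation-invariant linear space. A rotation by $\pi$ about the second axis sends our pair to $(\mathcal E,-\mathcal B)$, so this space contains $(\mathcal E,0)$ and $(0,\mathcal B)$. Symmetric traceless tensors form an irreducible representation, so the space contains every pair.

Thus all $c_j$ vanish. *On every vacuum spacetime, a passive law (3) acts at leading order as a pure rotation about $n$, at the rate*

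$$\frac{d\Delta}{dt}=\omega^2\left(g_1\mathcal E_{nn}+g_2\mathcal B_{nn}\right). \tag{6}$$

This rate is zero along the axis of a plane wave, which is the geometry of [1]. Oblique incidence is therefore essential.

## 3 The two-parameter models in a curved spacetime

### 3.1 Generalization of the prototype

Let $U=\partial_t$ be the velocity of a synchronous frame, as it is in the pp-wave of [1]. Let $\nabla_a$ be the covariant derivative on the slices $t=\text{const}$, and $\Theta_{ab}$ the expansion tensor of $U$. In a triad parallel along $U$, the Maxwell equations are

$$(\partial_t+\mathrm{tr}\,\Theta-\Theta)\vec Z=-i\,\nabla\times(\vec E+i\vec H),\qquad \nabla\cdot\vec Z=0. \tag{7}$$

Guided by (6), define

$$\alpha=g_1\mathcal E+g_2\mathcal B,\qquad \tilde\alpha=g_1\mathcal B-g_2\mathcal E .$$

The gyration parameters $g_1,g_2$ have the dimension of length cubed. Our model is

$$\vec E=\vec D+\mathcal G\vec D,\qquad \vec H=\vec B+\mathcal G\vec B, \tag{8}$$

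$$\mathcal G\vec V=(\alpha\nabla)\times\vec V+\tfrac12(\mathrm{div}\,\alpha)\times\vec V-\tfrac12(\tilde\alpha\Theta+\Theta\tilde\alpha)\vec V. \tag{9}$$

The first term of (9) is the prototype (1). The second makes $\mathcal G$ formally self-adjoint, as one integration by parts shows. So $\vec E$ and $\vec H$ are the variational derivatives of the energy $\frac12\int\vec Z^{*}\cdot(1+\mathcal G)\vec Z$. The third term is symmetric and has no derivative of the field. We choose its coefficient so that the system below is of first order in the retarded time.

To first order in the curvature, (8) has the form (3). By section 2.1 it gives the rate (6) with arbitrary $g_1,g_2$. It therefore represents every passive law at leading order.

For comparison, the law of [1] is

$$H^{ik}=F^{ik}+\nabla_s\left(X^{is}W^k-X^{ks}W^i\right), \tag{10}$$

with $X^{is}=b\,g^{is}+(a-b)U^iU^s$ and $W^q=\frac12R^{*qjmn}U_jF_{mn}$.

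### 3.2 Equations in a gravitational pp-wave

The general vacuum plane wave is

$$ds^2=2\,du\,dv-|\Lambda(u)\,dx|^2,\qquad \Lambda''=-\mathcal R\Lambda. \tag{11}$$

Here $u=(t-x^1)/\sqrt2$, $v=(t+x^1)/\sqrt2$ and $x=(x^2,x^3)$. The profile $\mathcal R(u)$ is any smooth, real, symmetric, traceless $2\times2$ matrix. A prime, or $\partial$, denotes $d/du$.

To define incoming and outgoing light, let $\mathcal R$ vanish outside $[0,T]$ and let $\Lambda=1$ for $u\le0$. We assume that the frame is regular across the wave, $L^2\equiv\det\Lambda>0$ on $[0,T]$.

The matrix $\sigma=\Lambda'\Lambda^{-1}$ obeys $\sigma'+\sigma^2=-\mathcal R$, so it is symmetric. Write $\sigma=\frac12\vartheta+\sigma_0$ with $\sigma_0$ traceless. Then

$$\vartheta=2L'/L,\qquad \sigma_0'+\vartheta\sigma_0=-\mathcal R. \tag{12}$$

We use the coframe $dx^1$, $(\Lambda dx)^A$, with $A=2,3$, and its dual triad $e_1,e_A$. Let $J=e_1\times$ be the transverse rotation by $\pi/2$. It anticommutes with symmetric traceless $2\times2$ matrices. The curvature components are

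$$R^A{}_{uBu}=\mathcal R_{AB},\qquad R^*_{AuBu}=S_{AB},\qquad S=\mathcal RJ .$$

For $U=\partial_t$ the following tensors are all transverse:

$$\mathcal E=\mathcal R/2,\qquad \mathcal B=S/2,\qquad \Theta=\sigma/\sqrt2,\qquad \tilde\alpha=\alpha J .$$

The background of [1] is the case $\Lambda=L\,\mathrm{diag}(e^\beta,e^{-\beta})$.

We take modes proportional to $\exp i(kv+k_2x^2+k_3x^3)$, with $k\neq0$. The transverse wave vector has triad components $p=\Lambda^{-T}(k_2,k_3)^T$, so $p'=-\sigma p$. For $k>0$, the frequency $\omega$ and the angle $\theta$ between the light ray and the direction of the gravitational wave are given by

$$\Omega\equiv k+\frac{p^2}{2k}=\sqrt2\,\omega,\qquad \sqrt2\,k=\omega(1-\cos\theta),\qquad |p|=\omega\sin\theta. \tag{13}$$

Head-on incidence is $\theta=\pi$. Light with $\theta=0$ never crosses the wave. In the gauge $A_v=0$ we define the Jones vector $M(u)$ by

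$$A_\perp=\frac{M(u)}{L}\exp i\left(kv+k_2x^2+k_3x^3+\int_0^u\frac{p^2}{2k}\,du\right). \tag{14}$$

For minimally coupled light $M$ is constant, as (22) below confirms.

**(i) The lossless model.** On a slice,

$$\nabla_Ae_1=-\Theta_{AB}e_B,\qquad \nabla_Ae_B=\Theta_{AB}e_1,\qquad \nabla_1e_a=0 .$$

It follows that $\mathrm{div}\,\alpha=\mathrm{tr}(\alpha\Theta)\,e_1$, and that for a mode

$$(\alpha\nabla)\times\vec V=\tilde\alpha\,(ipV_1+\Theta V_\perp)+e_1(\tau V_1-i\,w\cdot V_\perp),$$

where $w=\tilde\alpha p$ and $\tau=\mathrm{tr}(\tilde\alpha\Theta)$. The antisymmetric part of $\tilde\alpha\Theta$ is $-\frac12\mathrm{tr}(\alpha\Theta)J$, and the second term of (9) cancels it. The third term cancels the symmetric part. Hence

$$(\mathcal G\vec V)_\perp=i\,wV_1,\qquad (\mathcal G\vec V)_1=\tau V_1-i\,w\cdot V_\perp. \tag{15}$$

The same connection gives

$$\sqrt2\,(\nabla\times\vec V)_\perp=J\left[(-\partial+ik-\sigma)V_\perp-i\sqrt2\,pV_1\right],\qquad (\nabla\times\vec V)_1=i\,(Jp)\cdot V_\perp,$$

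$$\sqrt2\,\nabla\cdot\vec V=(-\partial+ik-\vartheta)V_1+i\sqrt2\,p\cdot V_\perp .$$

Also $\sqrt2\,\partial_t=\partial+ik$. Put $V_\pm=V_2\pm iV_3$. Then $(JV)_\pm=\pm iV_\pm$ and $(\sigma_0V)_\pm=s_\pm V_\mp$, where $s_\pm=(\sigma_0)_{22}\pm i(\sigma_0)_{23}$.

Write $\psi=Z_1$, $\vec y=\mathcal G\vec Z$ and $\mathcal D=\partial+\vartheta-ik$. The divergence equation in (7), and the $1$ and $-$ components of the evolution equation, become

$$\mathcal D\psi=\tfrac{i}{\sqrt2}\,(p_-Z_++p_+Z_-), \tag{16}$$

$$(\mathcal D+2ik)\psi=\tfrac{i}{\sqrt2}\left[p_+(Z_-+y_-)-p_-(Z_++y_+)\right], \tag{17}$$

$$2ikZ_-=(\mathcal D-\tfrac12\vartheta)\,y_-+s_-(2Z_++y_+)+i\sqrt2\,p_-(\psi+y_1). \tag{18}$$

For $p\ne0$ these imply the $+$ component. Indeed, let $\vec\xi$ be the difference of the two sides of the evolution equation. By (16), $\nabla\cdot\vec\xi=(\partial_t+\mathrm{tr}\,\Theta)\nabla\cdot\vec Z=0$. Since $\xi_1=\xi_-=0$, this says $p_-\xi_+=0$.

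**(ii) The model (10).** The covector $W$ is transverse, with $W_A=S_{AB}F_{vB}/\sqrt2$. Thus $W=ikSA_\perp/\sqrt2$. Set

$$\hat A=A_\perp+bW,\qquad \Pi=\tfrac12(a-b)(\partial+ik+\vartheta)W .$$

Write $H_v$ and $H_u$ for the two-vectors $H_{vA}$ and $H_{uA}$. Since $U$ is geodesic, (10) gives

$$\begin{aligned}H_v&=ik\hat A+\Pi,& H_u&=(\partial+\sigma)\hat A-ipA_u+\Pi,\\ H_{uv}&=-ikA_u,& H_{AB}&=i(p_A\hat A_B-p_B\hat A_A).\end{aligned} \tag{19}$$

The $u$ component and the transverse components of $\nabla_kH^{ik}=0$ are

$$kH_{uv}+p\cdot H_v=0,\qquad \left[(\partial+\vartheta-\sigma)H_v+ikH_u\right]_A+ip_BH_{AB}=0. \tag{20}$$

The $v$ component follows from $\nabla_i\nabla_kH^{ik}=0$, because $k\neq0$. The first equation gives $kA_u=p\cdot\hat A-i\,p\cdot\Pi/k$. The second then reads

$$\left[ik(2\partial+\vartheta)+p^2\right]\hat A+\left(\partial+ik+\vartheta-\sigma-i\,pp^T/k\right)\Pi=0. \tag{21}$$

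Substituting (14), we reduce the whole system to one equation:

$$\left[(1+i\mu S)M\right]'+\epsilon\,(\partial+P_1)(\partial+P_2)(SM)=0, \tag{22}$$

$$\mu=\frac{kb}{\sqrt2},\qquad \epsilon=\frac{a-b}{4\sqrt2},\qquad P_1=i\Big(\Omega-\frac{pp^T}{k}\Big)-\sigma_0,\qquad P_2=i\Omega+\frac\vartheta2 .$$

For $p=0$ and diagonal $\Lambda$, this is the Fourier transform of the two coupled equations of [1].

### 3.3 Solutions of the field equations

#### 3.3.1 Exact solution of the lossless model

If $p=0$, equations (16) and (17) give $\psi=0$. Then $\mathcal G\vec Z=0$, and the light propagates as in ordinary vacuum.

Now let $p\ne0$, and define

$$q=p\cdot\alpha p,\qquad \tilde q=p\cdot\tilde\alpha p,\qquad N=\sqrt2\,k+q .$$

Then $p_\mp w_\pm=\tilde q\mp iq$. We assume

$$|q|<\sqrt2\,|k|\quad\text{on }[0,T]. \tag{23}$$

By (13), this holds for every direction if $2\omega\|\alpha\|<1$, where $\|\cdot\|$ is the operator norm.

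Subtract (16) from (17) and use $y_\pm=iw_\pm\psi$. The result is algebraic. Together with (16) it gives

$$p_-Z_+=-N\psi,\qquad p_+Z_-=N\psi-i\sqrt2\,\mathcal D\psi. \tag{24}$$

Inserting these relations in (15), we find

$$p^2y_1=(\tau p^2-qN)\psi-\tfrac1{\sqrt2}(\tilde q-iq)\,\mathcal D\psi .$$

From $p_\pm'=-\frac12\vartheta p_\pm-s_\pm p_\mp$ we also have

$$p_+(\mathcal D-\tfrac12\vartheta)y_-=\mathcal D\left[(i\tilde q-q)\psi\right]+is_+p_-w_-\psi .$$

Multiply (18) by $p_+$ and substitute. The terms in $\tilde q\,\mathcal D\psi$ cancel. Using $s_+p_-w_-+s_-p_+w_+=2\,w\cdot\sigma_0p$, we obtain

$$2N(\partial+\vartheta)\psi=2s_-p_+Z_++\left[-N'+i\sqrt2\,(\rho-qN)\right]\psi, \tag{25}$$

where $\rho=(1+\tau)p^2+(\tilde q'+2w\cdot\sigma_0p)/\sqrt2$. With $p'=-\sigma p$, this real function is

$$\rho=(1+\tau)\,p^2+\tfrac1{\sqrt2}\;p\cdot(\tilde\alpha'-\vartheta\tilde\alpha)\,p. \tag{26}$$

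Differentiating $\psi=-p_-Z_+/N$ gives

$$N(\partial+\vartheta)\psi=s_-p_+Z_+-p_-\left(\partial+\frac\vartheta2-\frac{N'}{N}\right)Z_+ .$$

The shear term therefore drops out of (25), which becomes

$$Z_+'=\left[-\frac\vartheta2+\frac{N'}{2N}+\frac{i}{\sqrt2}\left(\frac\rho N-q\right)\right]Z_+ .$$

Its general solution, with an arbitrary constant $Z_0$, is

$$Z_+=\frac{Z_0}{L}\sqrt{1+\frac{q}{\sqrt2\,k}}\;\exp\left[\frac{i}{\sqrt2}\int_0^u\left(\frac{\rho}{\sqrt2\,k+q}-q\right)du\right]. \tag{27}$$

The components $\psi$ and $Z_-$ follow from (24). All steps are reversible, so this is the general solution of (7)–(9) for the given mode.

To find the effect on the polarization, note that outside the wave $Z_+=\sqrt2\,(F_{v2}+iF_{v3})$. The real part of the potential (14), with $k>0$, contributes two modes to $Z_+$. The mode $(k,p)$ has amplitude proportional to $M_+$. The mode $(-k,-p)$ has amplitude proportional to the complex conjugate of $M_-$.

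The functions $q$ and $\rho$ are the same for both modes. Behind the wave the square root in (27) equals one. The two phases there are $\pm\big(\chi+\int_0^u p^2du/2k\big)-\Delta$, where

$$\chi=\int_0^T\left(\frac{k\rho}{2k^2-q^2}-\frac{p^2}{2k}\right)du$$

and $\Delta$ is given in (29). So $M_\pm$ is multiplied by $e^{i(\chi\mp\Delta)}$.

This proves the main result. *For every plane wave (11), every direction of incidence, and every frequency satisfying (23),*

$$M_{\rm out}=e^{i\chi}\begin{pmatrix}\cos\Delta&\sin\Delta\\-\sin\Delta&\cos\Delta\end{pmatrix}M_{\rm in}, \tag{28}$$

$$\boxed{\;\Delta=\frac1{\sqrt2}\int_0^T q\left(1+\frac{\rho}{2k^2-q^2}\right)du\;} \tag{29}$$

*where $q=\frac12\,p\cdot(g_1\mathcal R+g_2\mathcal RJ)\,p$ and $\rho$ is given by (26).*

No expansion in the wavelength, the amplitude or the gyration parameters has been made. Relative to minimally coupled light, the intensity and the ellipticity are exactly unchanged. Both modes of $\vec Z$ carry the factor $e^{-i\Delta}$, so, as in section 2.1, every polarization is rotated by $\Delta$ about the direction of propagation.

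As a check, keep only the first order in $g_1,g_2$. Then $\Delta=\int(\omega q/k)\,du$. Since $q=\omega^2\alpha_{nn}$ and $du/dt=k/\omega$ along the ray, this is the integral of (6).

#### 3.3.2 The Balakin–Lemos model for arbitrary $a$ and $b$

**(i) The case $a=b$.** Here $\epsilon=0$ and (22) integrates at once. Writing $S^2=r^2\,1$, we have

$$M(u)=\frac{1-i\mu S(u)}{1+\mu^2r^2(u)}\,M_{\rm in},\qquad M_{\rm out}=M_{\rm in}. \tag{30}$$

This is exact for every profile, frequency and direction. For $p=0$, diagonal $\Lambda$ and $M_{\rm in}=(\Psi_2,-i\Psi_3)$ it is the solution of [1].

The matrix in (30) has linearly polarized eigenvectors, and its eigenvalues have equal modulus. So it acts as a wave plate. The angle computed in [1] measures the axial ratio of an ellipse whose axes stay fixed. The change depends only on the local curvature, and *no rotation remains once the wave has passed.*

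**(ii) The case $a\neq b$.** The highest derivative in (22) is now multiplied by $S$, which vanishes at both ends of the wave and possibly inside it. The standard existence theorem for ordinary differential equations does not apply. We use instead Friedrichs' method for symmetric positive systems [12].

Define

$$Q=i\mu S+\epsilon(P_1+P_2)S,\qquad K=-\epsilon\,(P_1P_2-P_1')\,S .$$

Then (22) is equivalent to

$$Y=\mathcal LM\equiv\epsilon(SM)'+(1+Q)M,\qquad Y'=KM. \tag{31}$$

Outside the wave $Y=M$. The part of $K$ of order $\omega^2$ is $K_0=\epsilon\Omega(\Omega-pp^T/k)S$. By (13), the matrix $\Omega-pp^T/k$ has the eigenvalue $-\Omega\cos\theta$ along $\hat p=p/|p|$ and the eigenvalue $\Omega$ along $J\hat p$. Hence

$$K_0=\epsilon\,\omega^2\left[(1-\cos\theta)\,S-(1+\cos\theta)\,(S_\parallel+\mathcal R_\parallel J)\right], \tag{32}$$

where $S_\parallel=\hat p\cdot S\hat p$ and $\mathcal R_\parallel=\hat p\cdot\mathcal R\hat p$.

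Let $\kappa>0$ bound both $\|K\|$ and $\|K_0\|$ on $[0,T]$, and put

$$\delta=\sup\left(\|Q\|+|\epsilon|\,\|S'\|+2|\epsilon|\kappa\|S\|\right),\qquad \delta_1=\kappa^{-1}\sup\|K-K_0\|. \tag{33}$$

We assume $\delta\le1/4$. For short wavelengths and weak coupling, $\delta$ is of order $(|a|+|b|)\,\omega\|\mathcal R\|$, and $\delta_1$ is of order $\|\sigma\|/\omega+\|\mathcal R\|/\omega^2$.

We seek locally square integrable solutions, in the sense of distributions, that equal $M_{\rm in}$ for $u<0$. For such solutions $Y$ is absolutely continuous, and (31) is equivalent to

$$\mathcal LM=M_{\rm in}+\mathcal VM,\qquad (\mathcal VM)(u)=\int_0^uKM\,du, \tag{34}$$

with $M_{\rm out}=M_{\rm in}+(\mathcal VM)(T)$.

Friedrichs' lemma [12] states the following for smooth, compactly supported $S$. If $M$ and $(SM)'$ lie in $L^2(\mathbb R)$, then the mollified functions $M_\eta$ satisfy $M_\eta\to M$ and $(SM_\eta)'\to(SM)'$ in $L^2$.

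The operator $\mathcal AM=(SM)'-\frac12S'M$ is skew-symmetric on test functions. By the lemma it is skew-adjoint on its maximal domain, so $\|(1+\epsilon\mathcal A)^{-1}\|\le1$. It restricts to $L^2(0,T)$, because $S$ vanishes outside that interval.

Use the norm $\|M\|_*^2=\int_0^T|M|^2e^{-4\kappa u}du$. We have

$$e^{-2\kappa u}\mathcal L\,e^{2\kappa u}=1+\epsilon\mathcal A+\left(Q+\tfrac12\epsilon S'+2\epsilon\kappa S\right).$$

The bracket has norm at most $\delta$, so $\|\mathcal L^{-1}\|_*\le4/3$. Young's inequality gives $\|\mathcal V\|_*\le1/2$. Therefore $\|(\mathcal L-\mathcal V)^{-1}\|_*\le4$, and (34) has exactly one solution, the convergent series

$$M=\sum_{j\ge0}(\mathcal L^{-1}\mathcal V)^j\mathcal L^{-1}M_{\rm in}.$$

To estimate it, let $M_0'=KM_0$ with $M_0(0)=M_{\rm in}$. Then $|M_0|\le e^{\kappa u}|M_{\rm in}|$, and

$$(\mathcal L-\mathcal V)(M-M_0)=-(Q+\epsilon S'+\epsilon SK)M_0 .$$

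Hence $\|M-M_0\|_*\le4\delta\sqrt T\,|M_{\rm in}|$. The Cauchy–Schwarz inequality gives

$$|M_{\rm out}-M_0(T)|=\left|\int_0^TK(M-M_0)\,du\right|\le4\delta\,\kappa Te^{2\kappa T}|M_{\rm in}| .$$

By Duhamel's formula, replacing $K$ by $K_0$ changes $M_0(T)$ by at most $\delta_1\kappa Te^{\kappa T}|M_{\rm in}|$.

We conclude that *for $\delta\le1/4$ each incoming wave determines a unique solution, and*

$$\left|M_{\rm out}-\mathcal P\exp\Big(\int_0^TK_0\,du\Big)M_{\rm in}\right|\le(4\delta+\delta_1)\,\kappa T\,e^{2\kappa T}\,|M_{\rm in}|, \tag{35}$$

where $\mathcal P$ denotes ordering in $u$.

The symmetric part of (32) has the eigenvalues

$$\epsilon\omega^2\left[\pm(1-\cos\theta)\,r-(1+\cos\theta)S_\parallel\right].$$

They differ wherever the curvature is nonzero, so the model is dichroic at every angle of incidence. For $\theta>\pi/2$ one of them is positive.

In the head-on case with diagonal $\Lambda$, the ordered exponential has the real eigenvalues $\exp(\pm\epsilon k^2\int S_{23}\,du)$. This is the hyperbolic rotation of [1]. It amplifies one linear polarization and damps the other.

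The term with $J$ in (32) is a true rotation, and it is absent for head-on light. It coincides with (6) for

$$g_1=\tfrac14(a-b),\qquad g_2=0. \tag{36}$$

So the family (10) has a net rotation only when it also has gain. With the parameters (36), the model (8) keeps the same leading rotation term and has no net gain.

#### 3.3.3 Weak waves and orders of magnitude

Take $g_2=0$ and work to first order in $g_1$. With $f=1+p^2/2k^2$, equation (29) becomes

$$\Delta=\frac{g_1}{2\sqrt2}\int f\;p\cdot\mathcal Rp\;du .$$

Put $m=p\cdot\sigma_0p$ and $s^2=s_+s_-$. From (12) and $p'=-\sigma p$,

$$p\cdot\mathcal Rp=-m'-2\vartheta m-2s^2p^2,\qquad f'=-\frac{m+\vartheta p^2/2}{k^2}.$$

An integration by parts gives

$$\Delta=-\frac{g_1}{2\sqrt2}\left\{[fm]+\int\left(2fs^2p^2+\frac{m^2}{k^2}+(3f-1)\vartheta m\right)du\right\}, \tag{37}$$

where the square bracket is the change between the endpoints.

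For a wave of small amplitude $h$ and fixed duration, $\sigma_0=O(h)$ and $\vartheta=O(h^2)$. Let $\sigma_\parallel=\hat p\cdot\sigma_0\hat p$. At first order in $h$ only the endpoint term survives:

$$\Delta=-\frac{g_1\omega^2}{\sqrt2}(1+\cos\theta)\,[\sigma_\parallel]+O(h^2). \tag{38}$$

If the shear vanishes before and after the burst, the endpoint term is zero, but the integral remains:

$$\Delta=-\frac{g_1\omega^2}{\sqrt2}(1+\cos\theta)\int_0^T\left(2s^2+(1+\cos\theta)\,\sigma_\parallel^2\right)du+O(h^3). \tag{39}$$

The integrand is nonnegative, and $s^2$ is proportional to the energy flux of the gravitational wave. At this order, every such burst rotates obliquely incident light in a sense fixed by the sign of $g_1$. Successive cycles add instead of cancelling.

For a rough number, apply (38) to a ray that starts inside the wave, as in the Crab pulsar example of [1]. That example has amplitude $5.9\times10^{-9}$, gravitational frequency $60$ Hz and light frequency $5\times10^{15}$ Hz. If $\phi$ is the azimuth of $p$, then $\sigma_\parallel=\beta'\cos2\phi$, and

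$$|\Delta|\sim 80\ \mathrm{rad}\,\left(\frac{|g_1|}{1\ \mathrm m^3}\right)(1+\cos\theta)\,|\cos2\phi| .$$

This is only an order of magnitude, since the field near a pulsar is not a plane wave. For $g_1=1\ \mathrm m^3$ one has $2\omega\|\alpha\|\sim10^{-12}$, so (23) is amply satisfied.

## 4 Conclusions

The model (8)–(9) is exactly integrable in every vacuum plane wave and for every direction of incidence, under the condition (23). Its net effect is the pure Faraday rotation (28)–(29). At leading order in geometric optics, its two parameters exhaust all passive laws of the form (3).

For the model of [1], we have removed the restrictions to axial light, to linearly polarized gravitational waves and to special values of $a$ and $b$. The exactly integrable case $a=b$ leaves no net effect. For $a\ne b$, the estimate (35) controls the short wavelength approximation, and the rotation is accompanied by dichroism and gain.

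Like that of [1], our model is phenomenological and uses a preferred frame. We have not derived $g_1$ and $g_2$ from a microscopic theory, and we make no claim about frequencies that violate (23).

## References

1. A. B. Balakin and J. P. S. Lemos, *Optical activity induced by curvature in a gravitational pp-wave background*, arXiv:gr-qc/0209062.
2. L. D. Landau, E. M. Lifshitz and L. P. Pitaevskii, *Electrodynamics of Continuous Media* (Pergamon, Oxford, 1984).
3. F. I. Fedorov, *Theory of Gyrotropy* (Nauka i Tekhnika, Minsk, 1976).
4. I. T. Drummond and S. J. Hathrell, Phys. Rev. D **22**, 343 (1980).
5. A. B. Balakin, Class. Quantum Grav. **14**, 2881 (1997); A. B. Balakin and J. P. S. Lemos, arXiv:gr-qc/0101123.
6. A. B. Balakin and W.-T. Ni, *Non-minimal coupling of photons and axions*, arXiv:0911.2946.
7. T. Yu. Alpin and A. B. Balakin, *Birefringence induced by pp-wave modes in an electromagnetically active dynamic aether*, arXiv:1706.00604.
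8. R. C. Myers and M. Pospelov, Phys. Rev. Lett. **90**, 211601 (2003).
9. V. A. Kostelecký and M. Mewes, *Electrodynamics with Lorentz-violating operators of arbitrary dimension*, arXiv:0905.0031.
10. V. Faraoni, *The rotation of polarization by gravitational waves*, arXiv:0709.0386; A. A. Shoom, *Faraday effect of light caused by plane gravitational wave*, arXiv:2206.08867.
11. I. Fernandez-Corbaton et al., Phys. Rev. Lett. **111**, 060401 (2013); I. Proskurin et al., *Optical chirality in gyrotropic media: symmetry approach*, arXiv:1608.02722.
12. K. O. Friedrichs, Trans. Amer. Math. Soc. **55**, 132 (1944); Comm. Pure Appl. Math. **11**, 333 (1958).
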